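\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\ch}{\mathcal{H}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\me}[1]{\mathrm{e}^{#1}}
\newcommand{\kc}{\kappa_{\rm c}}
\newcommand{\step}[1]{\smallskip\noindent{\bf #1}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\slim}{s-lim}

\begin{document}

\title[Asymptotic completeness for Hardy operators]
{A short proof of asymptotic completeness\\ for Hardy operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
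  We give a short proof of the theorem of Ishida and Merz that the wave operators for $(-\Delta)^{\alpha/2}$ with a nonzero subcritical or critical Hardy potential are asymptotically complete if $\alpha>1$ and fail to exist if $\alpha\leq1$. The proof is an Enss argument based on scaling. It needs neither heat kernel bounds nor an external completeness criterion. With one more regularity estimate, it also shows that $|x|^{-1}$ is the threshold decay for bounded perturbations of the Hardy operator. This holds for every order, includes the critical coupling constant, and requires no smoothness of the perturbation.
\end{abstract}

\maketitle

\section{Introduction and main results}

Fix $d\in\N$ and $0<\alpha<d$, and write $D=-i\nabla$. This note concerns the large-time behavior of the unitary group generated by the Hardy operator
\[
  L_\kappa=|D|^\alpha-\frac{\kappa}{|x|^\alpha}\quad\text{in } L^2(\R^d),
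  \qquad
  \kappa\leq\kc:=\frac{2^\alpha\,\Gamma(\frac{d+\alpha}4)^2}{\Gamma(\frac{d-\alpha}4)^2}.
\]
Here $\kc$ is the best constant in Hardy's inequality $|D|^\alpha\geq\kc|x|^{-\alpha}$ \cite{Herbst}. We also use this inequality for other exponents, in the form
\begin{equation}\label{eq:hardy}
  \||x|^{-s}u\|\lesssim\|u\|_{H^s},\qquad 0\leq s<d/2 .
\end{equation}
Unlabeled norms are $L^2$ norms or operator norms, scalar products are linear in the second entry, and $\lesssim$ means an inequality up to a positive constant factor.

Ishida and Merz \cite{IM} recently determined when the dynamics of $L_\kappa$ is asymptotically free. We reprove their theorem from Hardy's inequality, the Fourier transform of $|x|^{-s}$, and textbook facts on Sobolev spaces and selfadjoint operators.

\subsection{Definition of the operators}

Call a measurable function $U:\R^d\to\R$ \emph{admissible} if, for some $C\geq0$,
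\[
  -C(1+|x|^{-\alpha})\leq U(x)\leq\kc|x|^{-\alpha}+C .
\]
Then the form
\[
  q_U(v,u)=\langle|D|^{\alpha/2}v,|D|^{\alpha/2}u\rangle-\int_{\R^d}U\,\overline v\,u\,dx
\]
is bounded below and continuous on $H^{\alpha/2}$. On the dense subspace $C_c^\infty(\R^d\setminus\{0\})$ of $H^{\alpha/2}$ it comes from a symmetric operator, so it is closable. We write $L_0-U$ for the selfadjoint operator of the closure. Its form domain contains $H^{\alpha/2}$, and $C_c^\infty(\R^d)$ is a form core. This is the Friedrichs realization used in \cite{IM}.

For selfadjoint $H$ and $L$, put
\[
  W_\pm(H,L)=\slim_{t\to\pm\infty}\me{itH}\me{-itL}P_{\rm ac}(L).
\]
As in \cite{IM}, these wave operators are called \emph{asymptotically complete} if they exist, their ranges equal $\ch_{\rm ac}(H)$, and $\ch_{\rm sc}(H)=\{0\}$. Whenever they exist, they map $\ch_{\rm ac}(L)$ isometrically into $\ch_{\rm ac}(H)$ and intertwine $L$ with $H$.

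\subsection{Scattering for Hardy operators}

The following is \cite[Theorem~1.1]{IM}. The restriction $\alpha\leq2$ made there will not be needed.

\begin{theorem}\label{thm:main}
  Let $\kappa\leq\kc$.
  \begin{enumerate}
  \item If $\alpha>1$ and $\tilde\kappa|x|^{-\alpha}\leq V_\kappa(x)\leq\kappa|x|^{-\alpha}$ for some $\tilde\kappa\leq\kappa$, then $W_\pm(L_0-V_\kappa,L_0)$ are asymptotically complete.
  \item If $\alpha\leq1$ and $\kappa\neq0$, then $W_\pm(L_\kappa,L_0)$ do not exist.
  \end{enumerate}
\end{theorem}

\subsection{Scattering for perturbed Hardy operators}

Our argument treats two kinds of pairs $(H,L)$ at once:
\begin{enumerate}
\item[(A)] $L=L_0$ and $H=L_0-V$, with $V$ admissible;
\item[(B)] $L=L_\kappa$ and $H=L_\kappa-V$, with $\kappa\leq\kc$ and $V\in L^\infty(\R^d;\R)$.
\end{enumerate}

\begin{theorem}\label{thm:general}
  Let $(H,L)$ be as in {\rm(A)} or {\rm(B)}, and suppose that, for some $\rho>0$,
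  \begin{equation}\label{eq:decay}
    |V(x)|\lesssim|x|^{-\rho},\qquad|x|\geq1 .
  \end{equation}
  \begin{enumerate}
  \item If $\rho>1$, then $W_\pm(H,L)$ are asymptotically complete.
  \item If $\rho\leq1$ and there are $\sigma\in\{-1,1\}$ and $r_0\geq1$ with $\sigma V(x)\gtrsim|x|^{-\rho}$ for $|x|\geq r_0$, then $W_\pm(H,L)$ do not exist.
  \end{enumerate}
\end{theorem}

Theorem~\ref{thm:main} is case (A) with $\rho=\alpha$ and $V=V_\kappa$, respectively $V=\kappa|x|^{-\alpha}$. The two theorems of \cite{IM} on wave operators for perturbed Hardy operators follow as well. Let $V^S$ and $V^L$ be real, with $|V^S|\lesssim(1+|x|)^{-\rho_S}$ and with $V^L$ or $-V^L$ comparable to $(1+|x|)^{-\rho_L}$, where $0<\rho_L\leq1<\rho_S$.

\begin{enumerate}
\item[(a)] For $\alpha>1$, case (A) applies to $H_1=L_0-V_\kappa$ and $H_2=H_1-V^S$. By the chain rule, $W_\pm(H_2,H_1)=W_\pm(H_2,L_0)W_\pm(H_1,L_0)^*$ are asymptotically complete, too. This is \cite[Theorem~1.3(1)]{IM}.

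\item[(b)] By case (B), $W_\pm(L_\kappa-V^S,L_\kappa)$ are always asymptotically complete. For $\alpha\leq1$, this is shown in \cite[Theorem~1.3(2)]{IM} under hypotheses that include $\alpha>1/3$, $\kappa<\kc$, and bounds on derivatives of $V^S$. The additional spectral assertion made there is recovered in Appendix~\ref{s:virial}.

\item[(c)] By case (A), $W_\pm(L_\kappa-V^L,L_0)$ do not exist. Take $\rho=\min\{\alpha,\rho_L\}$ if $\kappa\neq0$, and $\rho=\rho_L$ if $\kappa=0$. When $\rho_L=\alpha$, the lower bound on $\sigma V$ is a hypothesis. This is \cite[Theorem~1.6(1)]{IM}.

\item[(d)] By case (B), $W_\pm(L_\kappa-V^L,L_\kappa)$ never exist. This contains \cite[Theorem~1.6(2),(3)]{IM}, where for $\alpha\leq1$ one needs $\alpha\geq1/2$, $\rho_L\leq\alpha$, $\kappa<\kc$, and smooth $V^L$.
\end{enumerate}
We do not discuss the corollaries in \cite{IM} on other kinetic energies.

\subsection{Comparison with earlier work}

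\subsubsection*{The previous proofs}
In \cite{IM}, Theorem~\ref{thm:main}(1) is deduced from the completeness criterion of Demuth, Giere, and Sinha \cite{DGS,Giere}. Its hypotheses are checked by Duhamel's formula and a series of Schur tests, which start from sharp heat kernel bounds for $L_\kappa$ such as those of \cite{BGJP}. The results for $\alpha\leq1$ in (b) and (d) further rely on the smoothing estimates of \cite{MY}, Skibsted's propagation theory \cite{Skibsted}, and the equivalence of the Sobolev norms generated by $L_\kappa$ and $L_0$. Part of (d) is proved again in \cite{IM2} by maximal velocity estimates. None of these tools is used below. For the history of the problem, in particular for $\alpha=2$, see \cite[Section~1.6]{IM}.

\subsubsection*{Sources of the present proof}
The scheme of Section~\ref{s:complete} is due to Enss \cite{Enss}, in the form given to it by Mourre \cite{Mourre}, Davies \cite{Davies}, and Perry \cite{Perry}. Simon \cite{Simon} extended Enss's method to general kinetic energies and singular perturbations. Lemma~\ref{lem:escape} is a version of Perry's Mellin transform argument. It rests on the fact that the logarithm of a positive homogeneous operator is canonically conjugate to the generator of dilations; see \cite[Section~2.4]{BDG} and \cite[Appendix~B]{DR}. Lemma~\ref{lem:sobolev} is due to Solovej, S{\o}rensen, and Spitzer \cite{SSS} for $d=3$, $\alpha=1$, and to Frank \cite[Theorem~1.2]{Frank} in general. We include their proof, shortened by a small change of the weight. Section~\ref{s:nonexistence} follows Dollard's argument \cite{Dollard}; see \cite{IW,IM} for nonlocal versions.

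What we add are three observations. First, the slight loss of regularity at critical coupling is harmless, because the singularity of $V$ can be shared unevenly between the interacting and the free state (Lemma~\ref{lem:compact}). Second, the outgoing estimate holds for $L_\kappa$ as it does for $L_0$, since it only requires scaling and regularity away from the origin. Third, for radial states the generator of dilations controls the position, which replaces a maximal velocity estimate.

\subsection{Organization}

Section~\ref{s:prep} compares the resolvents of $H$ and $L$, and Section~\ref{s:prop} contains the propagation estimates. The two parts of Theorem~\ref{thm:general} are proved in Sections~\ref{s:complete} and~\ref{s:nonexistence}. Appendix~\ref{s:regularity} supplies the one extra estimate required in case (B). Theorem~\ref{thm:main} does not depend on the appendices.


\section{Preparations for the comparison of $H$ and $L$}\label{s:prep}

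Fix $0<\epsilon<\min\{\alpha,(d-\alpha)/4\}$ and put $\beta=(\alpha-\epsilon)/2$ and $\gamma=(\alpha+\epsilon)/2$. Then
\[
  \beta+\gamma=\alpha,\qquad0<\beta<\gamma<\min\{\alpha,d/2\}.
\]

\begin{lemma}\label{lem:sobolev}
  If $U$ is admissible, the form domain of $L_0-U$ embeds continuously into $H^\beta$.
\end{lemma}

\begin{proof}
  In Fourier space, multiplication by $|x|^{-\alpha}$ is convolution with a positive multiple $G$ of $|\xi|^{\alpha-d}$. The composition formula for Riesz kernels \cite[Sections~5.9--5.10]{LL} states that, for $|s|<(d-\alpha)/2$,
  \[
    G*|\cdot|^{-\frac{d+\alpha}2-s}=\psi(s)\,|\cdot|^{\alpha-\frac{d+\alpha}2-s},
    \qquad
    \psi(s)=2^{-\alpha}\prod_\pm\frac{\Gamma(\frac{d-\alpha}4\pm\frac s2)}{\Gamma(\frac{d+\alpha}4\pm\frac s2)} .
  \]
  The function $\psi$ is even, and $\kc\psi(0)=1$. Evaluating the convolution integral at a unit vector shows that $\psi$ is strictly convex. Hence $c_j:=\kc\psi(j\epsilon)-1>0$ for $j=1,2$.

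  With $y=|\xi|^{-\epsilon}$, let $h(\xi)=|\xi|^{-(d+\alpha)/2}(1-y+y^2)>0$. For $u\in C_c^\infty(\R^d)$, the Schur test with weight $h$ gives $\int|x|^{-\alpha}|u|^2\,dx\leq\int h^{-1}(G*h)|\hat u|^2\,d\xi$. Therefore
  \[
    q_U(u,u)+C\|u\|^2
    \geq\int\Big(|\xi|^\alpha-\kc\frac{G*h}h\Big)|\hat u|^2\,d\xi
    =\int|\xi|^\alpha\,\frac{c_1y-c_2y^2}{1-y+y^2}\,|\hat u|^2\,d\xi .
  \]
  The last multiplier is bounded on bounded sets and asymptotic to $c_1|\xi|^{2\beta}$ at infinity. So the form norm controls $\|u\|_{H^\beta}$ on a form core, and hence on the form domain.
\end{proof}

From now on, $(H,L)$ is a pair of type (A) or (B) satisfying \eqref{eq:decay}. We may assume $\rho\leq2$. Choose $\lambda\geq1$ with $H+\lambda\geq1$, and write $R_H=(H+\lambda)^{-1}$ and $R_L=(L+\lambda)^{-1}$. We factor
\[
  V=ab,\qquad a(x):=1+|x|^{-\beta},\qquad b:=V/a .
\]
By Lemma~\ref{lem:sobolev} and \eqref{eq:hardy}, the operator $aR_H$ is bounded. For $|x|\geq1$ we have $|b|\lesssim|x|^{-\rho}$. For $|x|\leq1$ we have
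\begin{equation}\label{eq:b}
  |b|\lesssim|x|^{-\gamma}\quad\text{in case (A)},\qquad|b|\lesssim|x|^\beta\quad\text{in case (B)}.
\end{equation}

\begin{lemma}\label{lem:compact}
  The operators $bR_L$, $R_H-R_L$, and $f(H)-f(L)$ with $f\in C_c(\R)$ are compact. Moreover,
  \begin{equation}\label{eq:difference}
    \langle v,Lu\rangle-\langle Hv,u\rangle=\langle av,bu\rangle,\qquad v\in\D(H),\ u\in\D(L).
  \end{equation}
\end{lemma}

\begin{proof}
  Take $\gamma<s<\min\{\alpha,d/2\}$ in case (A), and $s=\beta$ in case (B). Then $R_L:L^2\to H^s$ is bounded. By Rellich's theorem, multiplication by $b_n=b\one_{1/n<|x|<n}$ is compact from $H^s$ to $L^2$. Since $|b-b_n|/(1+|x|^{-s})\to0$ uniformly, \eqref{eq:hardy} shows that $bR_L$ is compact.

  Identity \eqref{eq:difference} is obvious in case (B). In case (A), $u\in H^\alpha$ lies in the form domain of $H$, and
  \[
    q_V(v,u)=\langle v,L_0u\rangle-\langle av,bu\rangle,\qquad v\in C_c^\infty(\R^d).
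  \]
  By Lemma~\ref{lem:sobolev} and \eqref{eq:hardy}, both sides are continuous in $v$ for the form norm of $H$. So the equality extends to $v\in\D(H)$, where it is \eqref{eq:difference}.

  It follows that $R_H-R_L=(aR_H)^*bR_L$ is compact. Then $p(R_H)-p(R_L)$ is compact for every polynomial $p$, and the Weierstrass approximation theorem gives the claim about $f(H)-f(L)$.
\end{proof}

We will use \eqref{eq:difference} in the following form: for $v\in\D(H)$ and $u\in\D(L)$,
\begin{equation}\label{eq:derivative}
  i\frac d{dt}\langle\me{-itH}v,\me{-itL}u\rangle=\langle a\me{-itH}v,b\me{-itL}u\rangle .
\end{equation}


\section{Propagation estimates}\label{s:prop}

Let $A=\frac12(x\cdot D+D\cdot x)$ and $S_\theta=\me{i\theta A}$, so that $(S_\theta u)(x)=\me{d\theta/2}u(\me\theta x)$. Scaling the form of $L$ gives
\begin{equation}\label{eq:scaling}
  S_{-\theta}LS_\theta=\me{\alpha\theta}L .
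\end{equation}
In particular, $\ker L=\{0\}$. Indeed, if $Lu=0$, then Lemma~\ref{lem:sobolev} applied to $S_\theta u$ shows that $\me{\beta\theta}\||D|^\beta u\|$ is bounded in $\theta$. Also, for $g\in C_c^\infty(0,\infty)$ the function $S_{-\theta}g(L)S_\theta=g(\me{\alpha\theta}L)$ is norm differentiable in $\theta$. Hence $g(L)$ preserves $\D(A)$, and there
\begin{equation}\label{eq:commutator}
  Ag(L)=g(L)A+i\alpha Lg'(L).
\end{equation}

For real-valued $f\in C_c^\infty(0,\infty)$ and $r\in\R$, define the outgoing and incoming cutoffs
\[
  Q_\pm=f(L)\,\one(\pm A\geq r).
\]
Constants may depend on $f$ and $r$, but never on $t$.

\begin{lemma}\label{lem:escape}
  There is $\delta>0$ such that $\|\one(\pm A<r+\delta t)\,\me{\mp itL}Q_\pm\|\lesssim t^{-2}$ for $t\geq1$.
\end{lemma}

\begin{proof}
  By \eqref{eq:scaling}, the unitary operators $T_s=L^{-is/\alpha}$ satisfy $T_s^*S_\theta T_s=\me{is\theta}S_\theta$, that is, $T_s^*AT_s=A+s$. Fourier inversion in the variable $\tau=\alpha^{-1}\log L$ yields
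  \[
    \me{-itL}f(L)=\int_\R k_t(s)T_s\,ds,
    \qquad
    k_t(s)=\frac1{2\pi}\int_\R\me{i(s\tau-t\me{\alpha\tau})}f(\me{\alpha\tau})\,d\tau .
  \]
  Choose $\delta>0$ with $\supp f\subset[2\delta/\alpha,\infty)$. For $s\geq\delta t$ we have $\one(A<r+\delta t)T_s\one(A\geq r)=0$. For $s<\delta t$, the derivative of the phase has modulus at least $2\delta t-s\gtrsim t+|s|$ on the support of the integrand, and the higher derivatives are $O(t)$. Three integrations by parts give $|k_t(s)|\lesssim(t+|s|)^{-3}$. Integrating over $s<\delta t$ proves the claim for the upper sign. The lower sign follows in the same way, since $k_{-t}(-s)=\overline{k_t(s)}$.
\end{proof}

Let $\D_0$ be the set of all vectors $f(L)\phi$, where $f$ is as above and $\phi$ has bounded spectral support with respect to $A$. This set is dense because $\ker L=\{0\}$. Each of its elements lies in the range of some $Q_+$ and of some $Q_-$. For $u=f(L)\phi\in\D_0$, Lemma~\ref{lem:escape} shows that $\langle u,\me{-itL}u\rangle=\langle\phi,\me{-itL}f(L)^2\phi\rangle$ is integrable in $t$. Thus \emph{$L$ is purely absolutely continuous}, and $\me{-itL}\to0$ weakly as $|t|\to\infty$.

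The projections $P_\pm=\one(\pm A\geq0)$ add up to the identity, as $\ker A=\{0\}$. By Lemma~\ref{lem:escape} and the density of $\D_0$,
\begin{equation}\label{eq:noincoming}
  \slim_{t\to\pm\infty}P_\mp\me{-itL}=0 .
\end{equation}

To convert escape in $A$ into escape in $x$, we use the weight
\[
  w=|b|\,\one_{|x|\leq1}+|x|^{-2}\,\one_{|x|>1}.
\]
In the next lemma, $A$ acts as a differential operator on $\R^d\setminus\{0\}$.

\begin{lemma}\label{lem:weight}
  The operator $wA^jg(L)$ is bounded for $j\in\{0,1,2\}$ and $g\in C_c^\infty(0,\infty)$.
\end{lemma}

\begin{proof}
  In case (A), $g(L_0)$ is bounded from $L^2$ to $H^2\cap W^{2,\infty}$. The coefficients of $A^j$ are $O(1+|x|^2)$, so the $H^2$ bound handles the region $|x|>1$. The $W^{2,\infty}$ bound handles the unit ball, on which $w$ is square integrable by \eqref{eq:b}. Case (B) is treated in Appendix~\ref{s:regularity}.
\end{proof}

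\begin{proposition}\label{prop:decay}
  For $t\geq0$,
  \[
    \|w\me{\mp itL}Q_\pm\|\lesssim(1+t)^{-2}
    \qquad\text{and}\qquad
    \|b\me{\mp itL}Q_\pm\|\lesssim(1+t)^{-\rho}.
  \]
\end{proposition}

\begin{proof}
  Choose $g\in C_c^\infty(0,\infty)$ with $gf=f$. By \eqref{eq:commutator}, we have $g(L)(1+A^2)=\sum_{j=0}^2A^jg_j(L)$ on $\D(A^2)$, with $g_j\in C_c^\infty(0,\infty)$. Lemma~\ref{lem:weight} therefore gives
  \[
    \|w\me{\mp itL}Q_\pm\|=\|wg(L)\me{\mp itL}Q_\pm\|\lesssim\|(1+A^2)^{-1}\me{\mp itL}Q_\pm\|.
  \]
  Splitting the spectrum of $\pm A$ at $r+\delta t$ and using Lemma~\ref{lem:escape}, we obtain the first bound. The second follows from the first and the pointwise inequality
  \[
    |b|\lesssim(1+t)^{2-\rho}\,w+(1+t)^{-\rho},
  \]
  which is checked separately for $|x|\leq1+t$ and $|x|>1+t$.
\end{proof}


\section{Asymptotic completeness of $W_\pm(H,L)$ when $\rho>1$}\label{s:complete}

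\begin{proof}[Proof of Theorems~\ref{thm:main}(1) and~\ref{thm:general}(1)]
  Write $W_t=\me{itH}\me{-itL}$ and $K=R_H-R_L$.

  \step{Step 1: Existence.}
  Integrating \eqref{eq:derivative} gives
  \[
    R_H(W_t-1)Q_\pm=-i\int_0^t\me{isH}(aR_H)^*\,b\me{-isL}Q_\pm\,ds .
  \]
  The integrand is compact and norm continuous, because $bR_L$ is compact. By Proposition~\ref{prop:decay}, its norm is integrable over $\pm s\geq0$. So the left side converges in norm to a compact operator as $t\to\pm\infty$. Next,
  \[
    (W_t-1)R_LQ_\pm=R_H(W_t-1)Q_\pm+KQ_\pm-\me{itH}K\me{-itL}Q_\pm ,
  \]
  and the last term tends to zero strongly, since $K$ is compact. The factor $R_L$ on the left is removed by replacing $f(E)$ with $(E+\lambda)f(E)$. Thus, for every choice of $f$ and $r$, the operators $(W_t-1)Q_\pm$ converge strongly to a compact operator.

  In particular, $W_t$ converges on $\D_0$. Hence $W_\pm=W_\pm(H,L)$ exist, and $(W_\pm-1)f(L)P_\pm$ are compact. Together with Lemma~\ref{lem:compact}, this gives
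  \begin{equation}\label{eq:enss}
    f(H)=W_+f(L)P_++W_-f(L)P_-+K_f,\qquad K_f\text{ compact}.
  \end{equation}
  Since $L\geq0$, this holds for all real-valued $f\in C_c^\infty(\R\setminus\{0\})$.

  \step{Step 2: Absence of singular continuous spectrum.}
  Since $P_{\rm sc}(H)W_\pm=0$, \eqref{eq:enss} shows that $P_{\rm sc}(H)f(H)$ is compact. So for every compact interval $I\not\ni0$, the projection $P_{\rm sc}(H)\one_I(H)$ has finite rank. Its range is then spanned by eigenvectors of $H$, and is therefore trivial. Hence $P_{\rm sc}(H)=0$.

  \step{Step 3: Completeness.}
  Let $v\in\ch_{\rm ac}(H)$ satisfy $W_+^*v=0$. Applying the adjoint of \eqref{eq:enss} to $\me{-itH}v$ and using the intertwining property, we get
  \[
    \me{-itH}f(H)v=P_-\me{-itL}f(L)W_-^*v+K_f^*\me{-itH}v .
  \]
  As $t\to+\infty$, the first term on the right tends to zero by \eqref{eq:noincoming}. So does the second, because $\me{-itH}v\to0$ weakly. The norm of the left side is constant, so $f(H)v=0$ for all $f$, and $v=0$. Thus the closed subspace $\ran W_+$ equals $\ch_{\rm ac}(H)$. For $W_-$, exchange the signs and let $t\to-\infty$.
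\end{proof}


\section{Nonexistence of $W_\pm(H,L)$ when $\rho\leq1$}\label{s:nonexistence}

\begin{proof}[Proof of Theorems~\ref{thm:main}(2) and~\ref{thm:general}(2)]
  Both $H$ and $L$ commute with complex conjugation, so it suffices to consider $W_+$. Since $L$ and $A$ commute with orthogonal transformations, $\D_0$ contains a radial unit vector $u=f(L)\phi$. Put $u_t=\me{-itL}u$ for $t\geq1$.

  \step{Step 1: Location of $u_t$.}
  Applying \eqref{eq:commutator} to the function $E\mapsto\me{-itE}f(E)$ gives $\|Au_t\|\lesssim t$. Choose $g\in C_c^\infty(0,\infty)$ with $gf=f$. As $\hat u_t$ is radial, $|\nabla\hat u_t|=|\xi|^{-1}|\xi\cdot\nabla\hat u_t|$ for $\xi\neq0$. Hence
  \[
    \||x|g(L_0)u_t\|=\|\nabla(g(|\xi|^\alpha)\hat u_t)\|\lesssim\|u_t\|+\|Au_t\|\lesssim t .
  \]
  By Lemma~\ref{lem:compact} for the pair $(L,L_0)$, the operator $g(L)-g(L_0)$ is compact; in case (A) it is zero. So $u_t-g(L_0)u_t\to0$. Moreover, $\one_{|x|<r_0}u_t\to0$ by Rellich's theorem, since $u_t$ is bounded in $H^\beta$ and tends to zero weakly. Consequently there is $M>0$ such that
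  \begin{equation}\label{eq:mass}
    \|\one_{r_0\leq|x|\leq Mt}\,u_t\|^2\geq\tfrac12\qquad\text{for all large }t .
  \end{equation}

  \step{Step 2: Contradiction.}
  Suppose that $W_+$ exists, and put $v_t=\me{-itH}W_+u$. Then $\|v_t-u_t\|\to0$. By the intertwining property $W_+u\in\D(H)$, so $\|av_t\|$ is bounded. We split the integral $\langle av_t,bu_t\rangle=\int V\overline{v_t}u_t\,dx$ at $|x|=r_0$. Since $|V|\leq2|b|$ outside this ball and $|b|\lesssim w$ inside it,
  \[
    \sigma\re\langle av_t,bu_t\rangle
    \geq\int_{|x|\geq r_0}\sigma V|u_t|^2\,dx-2\|v_t-u_t\|\,\|bu_t\|-C\|av_t\|\,\|wu_t\| .
  \]
  By \eqref{eq:mass}, the integral on the right is $\gtrsim t^{-\rho}$. By Proposition~\ref{prop:decay}, the other two terms are $o(t^{-\rho})$ and $O(t^{-2})$. So \eqref{eq:derivative} gives
  \[
    \frac d{dt}\re\big(i\sigma\langle v_t,u_t\rangle\big)\gtrsim t^{-\rho}\qquad\text{for all large }t .
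  \]
  As $\rho\leq1$, this contradicts $|\langle v_t,u_t\rangle|\leq1$.
\end{proof}


\appendix

\section{Proof of Lemma~\ref{lem:weight} in case (B)}\label{s:regularity}

Let $L=L_\kappa$. Let $\mathcal J$ be the set of smooth functions on $\R^d$ that vanish near the origin and equal $1$ outside a compact set.

\step{Step 1: Regularity away from the origin.}
We show by the usual elliptic bootstrap that
\[
  Ju\in H^{n\alpha}\qquad\text{for all }J\in\mathcal J\text{ and }u\in\D(L^n).
\]
This is clear for $n=0$. Assume it for $n$, and let $u\in\D(L^{n+1})$. By \eqref{eq:difference} for the pair $(L_\kappa,L_0)$,
\[
  |D|^\alpha u=F:=Lu+\kappa|x|^{-\alpha}u\qquad\text{in }H^{-\alpha}.
\]
Here $F\in L^1_{\rm loc}$, because $|x|^{-\beta}u\in L^2$ and $|x|^{-\gamma}\in L^2_{\rm loc}$. Choose $\tilde J\in\mathcal J$ such that $1-\tilde J$ and $J$ have disjoint supports. The induction hypothesis applies to $u$ and to $Lu$, and all derivatives of $\tilde J|x|^{-\alpha}$ are bounded. Hence $\tilde JF\in H^{n\alpha}$. With $m(\xi)=J(\xi)|\xi|^{-\alpha}$,
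\[
  u=(1-J(D))u+m(D)\tilde JF+m(D)(1-\tilde J)F .
\]
The first term has compactly supported Fourier transform, and the second belongs to $H^{(n+1)\alpha}$. Since $|\partial^\nu m(\xi)|\lesssim_\nu(1+|\xi|)^{-\alpha-|\nu|}$, the convolution kernel of $m(D)$ agrees with a Schwartz function outside any neighborhood of the origin. Now $(1-\tilde J)F$ is integrable, and its support is compact and disjoint from $\supp J$. So the third term becomes a Schwartz function after multiplication by $J$. This completes the induction.

\step{Step 2: Scaling.}
Fix $n$ with $n\alpha\geq2$, and $J\in\mathcal J$ with $J=1$ for $|x|\geq1$. By Step~1 and the closed graph theorem, $J(L+1)^{-n}:L^2\to H^2$ is bounded. Thus, for $j\leq2$ and $u\in\D(L^n)$,
\begin{equation}\label{eq:outside}
  \|\one_{|x|>1}|x|^{-2}A^ju\|\lesssim\|(L+1)^nu\| .
\end{equation}
Apply this to $S_\theta u$ with $\ell=\me\theta\leq1$. Since $A$ commutes with $S_\theta$, \eqref{eq:scaling} gives, uniformly in $\ell$,
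\[
  \|\one_{\ell<|x|\leq2\ell}\,A^ju\|\lesssim\|(\ell^\alpha L+1)^nu\|\leq\|(L+1)^nu\| .
\]
For $\ell=2^{-k}$ with $k\geq1$, we have $w\lesssim2^{-k\beta}$ on this annulus, by \eqref{eq:b}. Summing over $k$ and adding \eqref{eq:outside} yields $\|wA^ju\|\lesssim\|(L+1)^nu\|$. The lemma follows, as $(L+1)^ng(L)$ is bounded.
\qed


\section{Absence of eigenvalues}\label{s:virial}

Under hypothesis (a) of \cite[Theorem~1.3(2)]{IM}, that theorem also states that $H=L_\kappa-V^S$ is purely absolutely continuous with spectrum $[0,\infty)$. Given Theorem~\ref{thm:general}(1), this follows once eigenvalues are excluded. Indeed, $H$ is then unitarily equivalent to $L_\kappa$, whose spectrum is $[0,\infty)$ by \eqref{eq:scaling}. We use Weidmann's virial argument \cite{Weidmann}.

Put $U=\kappa|x|^{-\alpha}+V^S$ and $U_1=-x\cdot\nabla U$. The hypothesis in question includes $U_1\in L^1_{\rm loc}$ and the form inequalities
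\[
  L_0-U\gtrsim L_0,\qquad|U_1|\lesssim L_0+1,\qquad\alpha L_0-U_1\gtrsim L_0 .
\]
By the first, $H$ has form domain $H^{\alpha/2}$. By the second, the form $q'$ of $\alpha L_0-U_1$ is continuous on this space. The identity
\[
  q_U(S_\theta u,S_\theta v)-q_U(u,v)=\int_0^\theta q'(S_su,S_sv)\,ds
\]
holds on $C_c^\infty(\R^d)$ by differentiation, and on $H^{\alpha/2}$ by continuity. If $Hu=Eu$ and $v=S_{-\theta}u$, the left side equals $E\langle S_\theta u,u\rangle-E\langle u,S_{-\theta}u\rangle=0$. Dividing by $\theta$ and letting $\theta\to0$ gives $q'(u,u)=0$. The third inequality then forces $u=0$.
\qed


\end{document}
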